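\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption (#1).}}{\par\medskip}
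\numberwithin{equation}{section}

\title{Necessary and Sufficient Conditions for Dichotomies of\\ Nonlocal Differential Operators with Infinite Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the linear MFDEs with infinite range interactions that admit dichotomies. The coefficients are bounded measurable families of measures and need not have limits at infinity. On the full line, an exponential dichotomy exists if and only if the associated operator is invertible and the interactions decay exponentially. The analogous statement holds for slower rates, including algebraic ones. On a half-line, we replace the unique continuation hypothesis of Schouten-Straatman and Hupkes by a condition that is necessary and sufficient. We also show that the operator is Fredholm precisely when there are dichotomies near both ends of the line.

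Unique continuation turns out to be automatic for lattice reaction-diffusion systems with arbitrary summable coupling coefficients, and for convolution kernels that decay faster than every exponential. On the other hand, it can fail, together with the half-line splitting, for a scalar equation whose kernel is smooth, even, nonnegative and exponentially decaying.
\end{abstract}

\section{Introduction}

In media with long-range coupling, the slope of a wave profile at one point depends on the values of the profile everywhere. Consider for example the lattice equation
\[
\dot u_j=\sum_{k\ge1}\gamma_k[u_{j+k}+u_{j-k}-2u_j]+g(u_j),\qquad j\in\Z .
\]
Linearizing around a travelling wave with profile $\overline u$ and speed $c\neq0$ leads to
\begin{equation}\label{eq:nagumo}
c\dot x(t)=\sum_{k\ge1}\gamma_k[x(t+k)+x(t-k)-2x(t)]+g'(\overline u(t))x(t).
\end{equation}
This is a functional differential equation of mixed type (MFDE), and its initial value problem is ill-posed. Geometric tools such as Lin's method become available only after the state space has been split into parts that can be evolved forward and backward. In this paper we determine when such splittings exist.

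\paragraph{Exponential dichotomies for ODEs}
For $\dot x=A(t)x$ with bounded coefficients, the operator $\frac{d}{dt}-A(t)$ on bounded functions gives a complete answer. A dichotomy on $\R$ is equivalent to its invertibility, and a dichotomy on a half-line to its surjectivity there \cite{Cop}. Palmer \cite{Pal84,Pal88} showed that dichotomies on both half-lines are equivalent to the Fredholm property, and even to the semi-Fredholm property. For delay equations, see the admissibility theorem of Chen and Zhang \cite{CZ} and the work of Barreira and Valls discussed there. Latushkin and Pogan \cite{LP} obtained a version of Palmer's theorem for perturbed bi-semigroups on Hilbert spaces.

\paragraph{Exponential dichotomies for MFDEs}
The finite range theory is due to Mallet-Paret and Verduyn Lunel \cite{MPVL} and to H\"arterich, Sandstede and Scheel \cite{HSS}. The latter authors derive dichotomies from the Fredholm property and a uniqueness hypothesis. Half-line splittings in spaces of continuous functions were constructed in \cite{HVL}.

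The work closest to ours is that of Schouten-Straatman and Hupkes \cite{SH}, who treat infinite range interactions using the Fredholm theory of Faye and Scheel \cite{FS}. They require $C^1$ coefficients, exponentially decaying interactions and hyperbolic limits at $\pm\infty$. Their half-line result \cite[Thm.~2.8]{SH} also uses the hypothesis (HKer), which states that no non-zero element of the kernel or the adjoint kernel vanishes on a half-line. They verify (HKer) under atomicity, cyclicity or positivity conditions.

\paragraph{Splittings on the full line}
We assume only that the coefficients form a bounded measurable family of measures. Theorem~\ref{thm:line} states that a dichotomy with a given rate of decay exists on $\R$ if and only if the operator is invertible and the tails of the measures decay at that rate. In particular, exponential localization is necessary for exponential dichotomies. Tails of order $u^{-p}$, as in discretized fractional Laplacians, yield dichotomies of order $u^{-p}$. Theorem~\ref{thm:split} extends the splittings of \cite[Thms.~2.4--2.5]{SH} to all Fredholm operators in our class.

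\paragraph{Splittings on the half line}
Our central result is Theorem~\ref{thm:half}, which gives a necessary and sufficient condition for a dichotomy on $[a,\infty)$. For Fredholm operators with unbounded forward range, it simply says that no non-zero adjoint kernel element is supported in $[a,\infty)$. Palmer's theorem follows, without any uniqueness hypothesis (Theorem~\ref{thm:palmer}). In the proof we change the equation for $t<a$ so that it becomes invertible on $\R$. This device is classical for ODEs, but here the change must also absorb an arbitrary Fredholm index.

\paragraph{Degeneracies}
It is natural to hope that the half-line splitting always exists under the standing assumptions of \cite{SH}. We show that it does for \eqref{eq:nagumo} with any coefficients $\gamma_k$. The same is true for systems of FitzHugh--Nagumo type, which the criteria in \cite[\S6]{SH} do not cover (Theorem~\ref{thm:uc}). In general, however, the splitting can fail, even for scalar equations with nonnegative symmetric kernels (Theorem~\ref{thm:counter}).

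Our results have three limitations. We identify rates of decay only up to a rescaling of time. On half-lines, the decay of the interactions is a hypothesis, as we prove its necessity only on $\R$. Finally, we do not classify all the kernels for which unique continuation is automatic.

\section{Main Results}\label{sec:main}

We study the MFDE
\begin{equation}\label{eq:mfde}
\dot x(t)=\int_\R\mu(t,d\theta)\,x(t+\theta)=:(Lx)(t),\qquad x(t)\in\C^M .
\end{equation}
The spaces $C_b$, $L^1$, $L^\infty$ and $W^{1,\infty}$ consist of $\C^M$-valued functions on $\R$. We write $\nrm{\cdot}$ for the supremum norm and $(d,f)=\int_\R d^\dagger f\,dt$. Fix $-\infty\le\rmin\le0\le\rmax\le\infty$ and put $D=[\rmin,\rmax]\cap\R$.

\begin{assumption}{HM}
Each $\mu(t,\cdot)$ is a $\C^{M\times M}$-valued Borel measure supported in $D$. The map $t\mapsto\mu(t,E)$ is measurable for each Borel set $E$, and $\sup_t|\mu|(t,\R)<\infty$.
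\end{assumption}

A \emph{rate} is a function $\omega=e^{-\rho}$, where $\rho:\R\to[0,\infty)$ is continuous, vanishes on $(-\infty,0]$, and is concave, increasing and unbounded on $[0,\infty)$. Examples are $e^{-u}$, $e^{-\sqrt u}$ and $(1+u)^{-p}$ for $u\ge 0$. We fix a rate $\omega$ throughout.

\begin{assumption}{H$\omega$}
There are $C,\alpha>0$ so that $|\mu|(t,\{|\theta|>u\})\le C\omega(\alpha u)$ for almost every $t$ and all $u\ge0$.
\end{assumption}

If the tails of $\mu(t,\cdot)$ tend to zero uniformly in $t$, then (H$\omega$) holds for some rate. Indeed, choose $0=u_0<u_1<\dots$ with increasing gaps so that the tails beyond $u_n$ are at most $e^{-n}$ for $n\ge1$, and interpolate $\rho(u_n)=n$ linearly. The next condition is needed only for the continuity of projections.

\begin{assumption}{HC}
We have $\sup_t\int_t^{t+1}|\mu(s+h,\cdot)-\mu(s,\cdot)|(\R)\,ds\to0$ as $h\to0$.
\end{assumption}

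We define $\Lambda:W^{1,\infty}\to L^\infty$ by $\Lambda x=\dot x-Lx$ and write
\[
\cB=\ker\Lambda,\qquad \cB^*=\{d\in L^1:\ (d,\Lambda x)=0\text{ for all }x\in W^{1,\infty}\}.
\]
The standing assumptions (HA), (HK), (HH) of \cite{SH} imply (HM), (HC), and (H$\omega$) with $\omega(u)=e^{-u}$. They also imply that $\Lambda$ is Fredholm and that $\cB^*$ is the kernel of the formal adjoint \cite[Prop.~2.1]{SH}.

\subsection{State spaces}

The state space is $X=C_b(D;\C^M)$, and $x_\tau\in X$ denotes the segment $x_\tau(\theta)=x(\tau+\theta)$. A function $x\in C_b$ is a \emph{solution on an interval} if it is locally absolutely continuous there and satisfies \eqref{eq:mfde} almost everywhere there. We write $\cP(\tau)$ and $\cQ(\tau)$ for the solutions on $(-\infty,\tau]$ and on $[\tau,\infty)$. The segments $x_\tau$ of functions in $\cP(\tau)$, $\cQ(\tau)$ and $\cB$ form the spaces $P(\tau)$, $Q(\tau)$ and $B(\tau)$, which agree with those in \cite{SH}.

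For $d\in\cB^*$, we show in \S\ref{sec:line} that there is a unique functional $\langle d,\cdot\rangle_\tau$ on $X$ that is continuous under bounded pointwise convergence and satisfies
\begin{equation}\label{eq:hale}
\langle d,y_\tau\rangle_\tau=\int_{-\infty}^\tau d^\dagger\Lambda y\,dt,\qquad y\in W^{1,\infty}.
\end{equation}
In the setting of \cite{SH} this is the Hale inner product; see \cite[\S3.4]{SH}.

\begin{definition}
Equation \eqref{eq:mfde} has an \emph{$\omega$-dichotomy on $[a,\infty)$} if there are constants $K,\alpha>0$ and, for each $\tau\ge a$, a closed subspace $\cR(\tau)\subset C_b$ of solutions on $[a,\tau]$ with the following properties. Here $R(\tau)=\{x_\tau:x\in\cR(\tau)\}$.
\begin{itemize}
\item[(D1)] We have $X=Q(\tau)\oplus R(\tau)$, and both projections have norm at most $K$.
\item[(D2)] We have $x_t\in R(t)$ whenever $x\in\cR(\tau)$ and $a\le t\le\tau$.
\item[(D3)] The estimate
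\begin{equation}\label{eq:decay}
|x(t)|+|\dot x(t)|\le K\omega(\alpha|t-\tau|)\nrm{x_\tau}
\end{equation}
holds for almost every $t\ge\tau$ if $x\in\cQ(\tau)$, and for almost every $t\in[a,\tau]$ if $x\in\cR(\tau)$.
\end{itemize}
Dichotomies on $(-\infty,a]$ are defined by reversing time. For a dichotomy on $\R$ we take $a=-\infty$ and $\cR(\tau)=\cP(\tau)$.
\end{definition}

\subsection{Dichotomies on $\R$}

\begin{theorem}[see \S\ref{sec:line}]\label{thm:line}
Assume (HM). Then \eqref{eq:mfde} has an $\omega$-dichotomy on $\R$ if and only if $\Lambda$ is invertible and (H$\omega$) holds.
\end{theorem}

\begin{theorem}[{cf. \cite[Thms.~2.4--2.5]{SH}, see \S\ref{sec:line}}]\label{thm:split}
Assume (HM) and (H$\omega$) and suppose that $\Lambda$ is Fredholm. Then there are $K,\alpha>0$ so that the following holds for every $\tau\in\R$.
\begin{itemize}
\item[(i)] The spaces $P(\tau)$ and $Q(\tau)$ are closed, their intersection is $B(\tau)$, and
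\[
P(\tau)+Q(\tau)=\{\phi\in X:\ \langle d,\phi\rangle_\tau=0\text{ for all }d\in\cB^*\}.
\]
\item[(ii)] For each $x\in\cP(\tau)$ there is $b\in\cB$ so that, for almost every $t\le\tau$,
\[
|x(t)-b(t)|+|\dot x(t)-\dot b(t)|\le K\omega(\alpha|t-\tau|)\nrm{x_\tau}.
\]
The same holds for $x\in\cQ(\tau)$ and $t\ge\tau$.
\end{itemize}
\end{theorem}

\subsection{Dichotomies on half-lines}

For $a\in\R$ we consider two conditions. The first is void if $\rmax=\infty$.
\begin{itemize}
\item[$(U_a)$] No non-zero $b\in\cB$ vanishes on $(-\infty,a+\rmax]$.
\item[$(U_a^*)$] No non-zero $d\in\cB^*$ vanishes almost everywhere on $(-\infty,a)$.
\end{itemize}

\begin{theorem}[{cf. \cite[Thm.~2.8]{SH}, see \S\ref{sec:half}}]\label{thm:half}
Assume (HM) and (H$\omega$) and fix $a\in\R$. The following statements are equivalent.
\begin{itemize}
\item[(a)] Equation \eqref{eq:mfde} has an $\omega$-dichotomy on $[a,\infty)$.
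\item[(b)] Condition $(U_a)$ holds, and for each $f\in L^\infty$ the equation $\dot x=Lx+f$ has a solution $x\in C_b$ on $[a,\infty)$.
\end{itemize}
If $\Lambda$ is Fredholm, then they are also equivalent to the next statement.
\begin{itemize}
\item[(c)] Conditions $(U_a)$ and $(U_a^*)$ hold.
\end{itemize}
If (a) and (HC) hold, then the projections in (D1) can be chosen to be uniformly continuous in $\tau\ge a$, in the operator norm.
\end{theorem}

Since (HKer) implies (c) for every $a$, this result contains \cite[Thm.~2.8]{SH}. Recall that an operator is semi-Fredholm if its range is closed and its kernel or cokernel is finite dimensional.

\begin{theorem}[see \S\ref{sec:half}]\label{thm:palmer}
Assume (HM) and (H$\omega$). The following statements are equivalent.
\begin{itemize}
\item[(a)] The operator $\Lambda$ is semi-Fredholm.
\item[(b)] The operator $\Lambda$ is Fredholm.
\item[(c)] For some $a>0$, equation \eqref{eq:mfde} has $\omega$-dichotomies on $(-\infty,-a]$ and on $[a,\infty)$.
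\end{itemize}
In this case (c) holds for all sufficiently large $a$.
\end{theorem}

Part (i) below is a roughness theorem; parameter-dependent dichotomies were studied earlier in \cite[Ch.~6]{Sch}. Part (ii) shows that our results apply to asymptotically hyperbolic equations with any rate.

\begin{corollary}[see \S\ref{sec:half}]\label{cor:rough}
Assume (HM) and (H$\omega$).
\begin{itemize}
\item[(i)] If \eqref{eq:mfde} has an $\omega$-dichotomy on $[a,\infty)$, then so does the equation for every $\mu'$ that satisfies (HM) and (H$\omega$) and for which $\sup_{t\ge a}|\mu'-\mu|(t,\R)$ is sufficiently small.
\item[(ii)] If $\mu(t,\cdot)\to\mu_\pm$ in total variation as $t\to\pm\infty$ and $\det\big(iy-\int e^{iy\theta}\mu_\pm(d\theta)\big)\ne0$ for all $y\in\R$, then $\Lambda$ is Fredholm.
\end{itemize}
\end{corollary}

\subsection{Unique continuation}

The following structure is typical for travelling waves in reaction-diffusion systems.

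\begin{assumption}{HD}
Equation \eqref{eq:mfde} has the form
\begin{equation}\label{eq:rd}
\dot x_k(t)=\int_\R x_k(t+\theta)\,m_k(d\theta)+\big(A(t)x(t)\big)_k,\qquad 1\le k\le M,
\end{equation}
where $A$ is a bounded measurable matrix function and the $m_k$ are finite complex measures supported in $D$. For each $k$, either $m_k$ is carried by a lattice $h_k\Z$, or $\int e^{\lambda|\theta|}|m_k|(d\theta)<\infty$ for all $\lambda>0$.
\end{assumption}

\begin{theorem}[{cf. \cite[\S6]{SH}, see \S\ref{sec:deg}}]\label{thm:uc}
Assume (HD). Then $(U_a)$ and $(U_a^*)$ hold for every $a\in\R$. Consequently, if $\Lambda$ is Fredholm and (H$\omega$) holds, then \eqref{eq:mfde} has $\omega$-dichotomies on all half-lines. Moreover, (HD) and the standing assumptions of \cite{SH} together imply (HKer).
\end{theorem}

No sign or cyclicity conditions are needed, and some $m_k$ may vanish. Our last result shows that no fixed exponential moment can replace the moment condition in (HD).

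\begin{theorem}[see \S\ref{sec:deg}]\label{thm:counter}
For every $\eta>0$ there are a smooth, even, nonnegative kernel $\cK$ with $\int e^{\eta|\theta|}\cK(\theta)\,d\theta<\infty$ and a smooth real function $g$ with finite limits at $\pm\infty$, for which the scalar equation
\begin{equation}\label{eq:counter}
\dot x=\cK*x+g(t)x
\end{equation}
satisfies the standing assumptions of \cite{SH} but violates $(U_0^*)$. For this equation there are no spaces $\cR(\tau)$ of solutions on $[0,\tau]$ with $X=Q(\tau)+R(\tau)$ for all $\tau\ge0$.
\end{theorem}

\section{Localized operators}\label{sec:loc}

In this section we rewrite \eqref{eq:mfde} as an equation on $C_b$. We then show that inverses inherit the decay of the interactions, and that the semi-Fredholm and Fredholm properties coincide. We assume (HM) throughout, although its support condition plays no role here. The letter $C$ denotes constants that may change from line to line.

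We use three standard facts about bounded operators between Banach spaces.
\begin{itemize}
\item[(F1)] The operators $I-S_1S_2$ and $I-S_2S_1$ have kernels of equal dimension and ranges of equal codimension, and one range is closed if and only if the other is. Indeed, they are the two Schur complements of $\left(\begin{smallmatrix}I&S_1\\S_2&I\end{smallmatrix}\right)$.
\item[(F2)] The semi-Fredholm property and the index in $\Z\cup\{\pm\infty\}$ are stable under small perturbations and under compact perturbations \cite[\S IV.5]{Kato}.
\item[(F3)] If $\nrm x\le C(\nrm{Sx}+\nrm{S_0x})$ for all $x$ and $S_0$ is compact, then $S$ is semi-Fredholm.
\end{itemize}

\subsection{Preliminaries}

The operator $(Gf)(t)=\int_{-\infty}^te^{s-t}f(s)\,ds$ is an isomorphism from $L^\infty$ to $W^{1,\infty}$ with inverse $\frac d{dt}+1$. We put
\[
N=L+I:C_b\to L^\infty,\qquad T=I-GN:C_b\to C_b .
\]
We also define a projection $E_\tau$ on $C_b$ by $(E_\tau g)(t)=g(t)$ for $t\le\tau$ and $(E_\tau g)(t)=e^{\tau-t}g(\tau)$ for $t\ge\tau$.

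\begin{lemma}\label{lem:T}
\begin{itemize}
\item[(i)] We have $\cP(\tau)=\ker E_\tau T$ and $\cQ(\tau)=\ker(I-E_\tau)T$.
\item[(ii)] We have $\ker T=\cB$. The ranges of $T$ and $\Lambda$ have the same codimension, and one is closed if and only if the other is.
\item[(iii)] If these ranges are closed, then $f\in\Range\Lambda$ if and only if $(d,f)=0$ for all $d\in\cB^*$. Likewise, $g\in\Range T$ if and only if $(d,Ng)=0$ for all $d\in\cB^*$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(\frac d{dt}+1)Tx=\dot x-Lx$ in the sense of distributions. Hence $x$ is a solution on an interval if and only if $e^t(Tx)(t)$ is constant there. On a left half-line this constant must vanish, because $Tx$ is bounded. This gives (i) and $\ker T=\cB$. The rest of (ii) follows from (F1), since $\Lambda G=I-NG$.

By Fubini's theorem, $NG$ is an integral operator whose kernel satisfies $\sup_t\int|k(t,s)|\,ds<\infty$. Thus $\Lambda G$ is the adjoint of a bounded operator on $L^1$, and the kernel of that operator is $\cB^*$. The closed range theorem now describes $\Range\Lambda$. Finally, $Tx=g$ holds if and only if $x-g\in W^{1,\infty}$ and $\Lambda(x-g)=Ng$.
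\end{proof}

\begin{lemma}\label{lem:adj}
Let $a\in[-\infty,\infty)$ and suppose that $d\in\cB^*$ vanishes almost everywhere on $(-\infty,a)$.
\begin{itemize}
\item[(i)] If $x\in C_b$ is Lipschitz on $(a,\infty)$, then $\int_a^\infty d^\dagger(\dot x-Lx)\,dt=0$.
\item[(ii)] Suppose that for each $\tau>a$, every $y\in C_b$ is the sum of an element of $\cQ(\tau)$ and a solution on $(a,\tau]$. Then $d=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), approximate $x$ boundedly and pointwise by functions in $W^{1,\infty}$ that equal $x$ on $(a,\infty)$, and use dominated convergence.

For (ii), take $y\in W^{1,\infty}$ and write $y=q+r$ as in the hypothesis, with $q\in\cQ(\tau)$. Solutions are Lipschitz, so $q$ is Lipschitz on $(a,\infty)$. By (i),
\[
\int_a^\tau d^\dagger\Lambda y\,dt=\int_a^\infty d^\dagger(\dot q-Lq)\,dt=0 .
\]
Since $\tau$ is arbitrary, $d^\dagger\dot y=d^\dagger Ly$ almost everywhere. Now take $y=s_nv$, where $v\in\C^M$ and $s_n$ is a sawtooth function with $|\dot s_n|=1$ and $|s_n|\le1/n$. Letting $n\to\infty$ gives $d^\dagger v=0$ almost everywhere.
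\end{proof}

\subsection{Decay of inverses}

A bounded operator $S$ between two of the spaces $C_b$ and $L^\infty$ is called \emph{$\omega$-local} if there are $C,\alpha>0$ with the following property. For each $\tau\in\R$, each choice of sign, and each $g$ that vanishes for $\pm(t-\tau)\ge0$, we have
\[
|(Sg)(t)|\le C\omega(\pm\alpha(t-\tau))\nrm g\qquad\text{for almost every }t.
\]
Recall that $\omega=1$ on $(-\infty,0]$. We record three elementary properties.
\begin{itemize}
\item[(L1)] Concavity gives $\rho(u)\le\rho(1)(1+u)$, so $e^{-u}\le C\omega(\alpha u)$ for $u\ge0$ and small $\alpha$. Hence $G$ is $\omega$-local. Moreover, $L$ is $\omega$-local if and only if (H$\omega$) holds. For the forward implication, test with rational $\tau$ and countable dense sets of compactly supported functions.
\item[(L2)] If $S$ is $\omega$-local and $|g(t)|\le\omega(\pm\beta(t-\tau))$, then $|(Sg)(t)|\le C\omega(\pm\alpha(t-\tau))$, where $C$ and $\alpha$ depend only on $S$ and $\beta$. To see this at distance $u$ from $\tau$, split $g$ with a continuous cut-off that changes between the distances $u/4$ and $u/2$. In particular, products of $\omega$-local operators are $\omega$-local, and (H$\omega$) makes $T$ $\omega$-local.
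\item[(L3)] If $S:C_b\to C_b$ is $\omega$-local, then $(Sx)(t)=\int\kappa_t(d\theta)\,x(t+\theta)$ for measures with $|\kappa_t|(\R)\le C$ and $|\kappa_t|(\{|\theta|>u\})\le C\omega(\alpha u)$. The Riesz theorem gives this for compactly supported $x$, and locality extends it to $C_b$.
\end{itemize}

Inverses are known to inherit many kinds of off-diagonal decay; see \cite{Kur,GK}. We need a version that assumes only a bound on the tails and that allows for a kernel. The proof uses conjugation by a weight, as in \cite{CT}.

\begin{proposition}\label{prop:decay}
Let $S:C_b\to C_b$ be $\omega$-local. Let $\cN\subset C_b$ be a subspace that is invariant under multiplication by bounded continuous scalar functions, and on which $\nrm x\le C_0\nrm{Sx}$. Then there are $K,\alpha_0>0$ so that for all $x\in\cN$, $\tau\in\R$ and $0<\alpha\le\alpha_0$,
\[
|(Sx)(t)|\le\omega(\pm\alpha(t-\tau))\ \text{ for all }t
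\quad\Longrightarrow\quad
|x(t)|\le K\omega(\pm\alpha(t-\tau))\ \text{ for all }t .
\]
In particular, if $S$ is invertible then $S^{-1}$ is $\omega$-local.
\end{proposition}

\begin{proof}
By translation and reflection we may take $\tau=0$ and the plus sign. After rescaling the argument of $\rho$, the measures in (L3) satisfy $|\kappa_t|(\{|\theta|>u\})\le C\omega(u)$. For $n\ge1$ and $\alpha\le\frac12$ we put
\[
\psi(t)=\rho(\alpha\min\{t,n\}),\qquad w=e^\psi,\qquad h_\alpha(u)=e^{\rho(2\alpha u)/2}-1 .
\]
The function $\psi$ vanishes on $(-\infty,0]$ and is concave and nondecreasing on $[0,\infty)$. We claim that
\begin{equation}\label{eq:w}
|w(t)-w(t+\theta)|\le2h_\alpha(|\theta|)\,w(t+\theta),\qquad\text{unless }t>0\text{ and }\theta<-t/2 .
\end{equation}
For $\theta\ge0$ this follows from $\psi(t+\theta)-\psi(t)\le\psi(\theta)\le\rho(2\alpha\theta)$ and $1-e^{-s}\le2(e^{s/2}-1)$. For $\theta<0$ and $t\le0$ the left-hand side vanishes. For $\theta=-u$ with $0<u\le t/2$, concavity gives
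\[
\psi(t)-\psi(t-u)\le\psi(2u)-\psi(u)\le\tfrac12\psi(2u)\le\tfrac12\rho(2\alpha u),
\]
which proves the claim. In the excluded region we have $|w(t)-w(t+\theta)|\le w(t)$, and
\[
w(t)\,|\kappa_t|(\{|\theta|>t/2\})\le C\omega(t/2)/\omega(\alpha t)\le C .
\]

The measure $\omega\,d\rho$ on $[0,\infty)$ has tail function $\omega$, and $h_\alpha$ is increasing with $h_\alpha(0)=0$. Integrating \eqref{eq:w} against $|\kappa_t|$ therefore yields
\[
\nrm{wSx-S(wx)}\le\delta(\alpha)\nrm{wx}+C\nrm x,\qquad \delta(\alpha)=2C\int_0^\infty h_\alpha\,\omega\,d\rho .
\]
Since $h_\alpha\omega\le e^{-\rho/2}$, dominated convergence shows that $\delta(\alpha)\to0$ as $\alpha\to0$.

We have $wx\in\cN$, $\nrm{wSx}\le1$ and $\nrm x\le C_0$, so
\[
\nrm{wx}\le C_0\nrm{S(wx)}\le C_0\big(1+\delta(\alpha)\nrm{wx}+CC_0\big).
\]
Once $C_0\delta(\alpha)\le\frac12$, this bounds $\nrm{wx}$ independently of $n$. Now let $n\to\infty$.
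\end{proof}

\subsection{Semi-Fredholm operators}

We use the following theorem of Seidel \cite[Thm.~4.3]{Sei}: \emph{a semi-Fredholm operator on $\ell^\infty(\Z;\C^M)$ that is a norm limit of bounded band matrices is Fredholm.}

\begin{proposition}\label{prop:semi}
Assume (H$\omega$). If $\Lambda$ is semi-Fredholm, then it is Fredholm.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:T} we may consider $T=I-F$, where $F=GN$. Let $\Sigma_h:C_b\to\ell^\infty(\Z;\C^M)$ sample a function on $h\Z$, and let $\Phi_h$ denote piecewise linear interpolation. Since $F$ maps $C_b$ boundedly into $W^{1,\infty}$, we have $\nrm{F-\Phi_h\Sigma_hF}=O(h)$. By (F2) and (F1), for small $h$ the operator $I-\Sigma_hF\Phi_h$ is semi-Fredholm and has the same index as $T$. By (L3) it is given by a matrix whose rows are summable with uniformly small tails, so it is a norm limit of band matrices. Seidel's theorem shows that its index is finite.
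\end{proof}

\section{Dichotomies on the full line}\label{sec:line}

Our goal here is to prove Theorems~\ref{thm:line} and~\ref{thm:split}. As in \cite{MPVL,SH}, we split a function by cutting off its image under the operator. Working with $T$ instead of $\Lambda$ avoids approximation by smooth functions.

If $z\in C_b$ has $z_\tau=0$, then $z=z^-+z^+$ with the continuous functions $z^-=z\one_{(-\infty,\tau]}$ and $z^+=z\one_{[\tau,\infty)}$. The first vanishes on $[\tau+\rmin,\infty)$ and the second on $(-\infty,\tau+\rmax]$. The support condition in (HM) therefore gives
\begin{equation}\label{eq:window}
z_\tau=0\quad\Longrightarrow\quad z^-\in\cQ(\tau),\quad z^+\in\cP(\tau).
\end{equation}
In \S\ref{sec:half} we meet equations whose measures are not supported in $D$ but that still satisfy \eqref{eq:window} on a half-line. We state the next result so that it covers them.

\subsection{Splitting of the state space}

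\begin{proposition}\label{prop:split}
Assume (H$\omega$) and (HM), except possibly for the support condition. Suppose that \eqref{eq:window} holds for all $\tau$ in an interval $\mathcal I$.
\begin{itemize}
\item[(i)] If $\Lambda$ is Fredholm, then the conclusions of Theorem~\ref{thm:split} hold for $\tau\in\mathcal I$.
\item[(ii)] If $\Lambda$ is invertible, then (D1)--(D3) hold for $\tau\in\mathcal I$ with $\cR(\tau)=\cP(\tau)$ and $a=-\infty$. Under (HC) the projections are uniformly continuous on $\mathcal I$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\phi\in X$, let $\hat\phi\in C_b$ be the extension of $\phi(\cdot-\tau)$ by constants, so that $\hat\phi_\tau=\phi$ and $\nrm{\hat\phi}=\nrm\phi$. Choose finitely many functionals $x\mapsto v_i^\dagger x(t_i)$ whose restrictions form a basis of the dual of $\cB$. Their common kernel $\cN$ is a closed complement of $\cB$ in $C_b$, so $T$ is bounded below on $\cN$. It is also invariant under multiplication by scalar functions, so Proposition~\ref{prop:decay} applies.

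\emph{Decay.} Take $x\in\cP(\tau)$ and put $\phi=x_\tau$ and $z=x-\hat\phi$. By \eqref{eq:window}, the function $x-z^+=\hat\phi+z^-$ lies in $\cP(\tau)$. Write it as $b+p$ with $b\in\cB$ and $p\in\cN$. Lemma~\ref{lem:T}(i) gives
\begin{equation}\label{eq:p}
Tp=(I-E_\tau)T(\hat\phi+z^-)=(I-E_\tau)T\hat\phi .
\end{equation}
The right-hand side vanishes on $(-\infty,\tau]$ and has norm at most $C\nrm\phi$. Proposition~\ref{prop:decay} yields $|p(t)|\le C\omega(\alpha(\tau-t))\nrm\phi$. Since $\dot p=Lp$ on $(-\infty,\tau]$, property (L2) gives a similar bound for $\dot p$ there. As $x=b+p$ on $(-\infty,\tau+\rmax]$, this proves Theorem~\ref{thm:split}(ii) for $\cP(\tau)$.

For $x\in\cQ(\tau)$ we find in the same way that $T(x-z^-)=E_\tau T\hat\phi$. By (L1) this function is bounded by $C\omega(\alpha(t-\tau))\nrm\phi$, and we conclude as before. All constants are independent of $\tau$.

\emph{Closedness and intersection.} Above we wrote $\phi\in P(\tau)$ as $b_\tau+p_\tau$. By \eqref{eq:p}, the map $\phi\mapsto p\in\cP(\tau)$ is linear and bounded. Since $\cP(\tau)$ is closed and $B(\tau)$ is finite dimensional, $P(\tau)$ is closed. The same argument applies to $Q(\tau)$. Now suppose $p\in\cP(\tau)$ and $q\in\cQ(\tau)$ have the same segment, and put $z=p-q$. Then $p-z^+=q+z^-$ lies in $\cP(\tau)\cap\cQ(\tau)=\cB$ and also has this segment. Hence $P(\tau)\cap Q(\tau)=B(\tau)$.

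\emph{The sum.} A function $y\in C_b$ lies in $\cP(\tau)+\cQ(\tau)$ if and only if $E_\tau Ty\in\Range T$. Indeed, $y=p+q$ implies $E_\tau Ty=Tq$. Conversely, $E_\tau Ty=Tq$ implies $q\in\cQ(\tau)$ and $y-q\in\cP(\tau)$. By Lemma~\ref{lem:T}(iii), this condition means that
\[
\langle d,y_\tau\rangle_\tau:=(d,NE_\tau Ty)
\]
vanishes for all $d\in\cB^*$. By \eqref{eq:window}, functions with zero segment belong to $\cP(\tau)+\cQ(\tau)$. So the expression depends only on $y_\tau$, and we obtain the stated formula for $P(\tau)+Q(\tau)$.

This functional is continuous under bounded pointwise convergence. For $y\in W^{1,\infty}$ we have $E_\tau Ty=Gf$ with $f=\one_{(-\infty,\tau]}\Lambda y$. Since $(d,\Lambda Gf)=0$, we have $(d,NGf)=(d,f)$, which is \eqref{eq:hale}. Uniqueness follows by approximation.

\emph{The invertible case.} Here $\cB$ and $\cB^*$ are trivial, so $X=P(\tau)\oplus Q(\tau)$ and (D3) holds. Property (D2) is clear. Let $T_\tau$ be the operator $T$ for the measures $\mu(\tau+\cdot,\cdot)$, which is a conjugate of $T$ by a translation. The projection onto $Q(\tau)$ extends $\phi$ by constants, applies
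\[
T_\tau^{-1}E_0T_\tau ,
\]
and restricts the result to $D$. It is therefore uniformly bounded. Finally, $\nrm{T_{\tau+h}-T_\tau}$ is at most twice the supremum in (HC), which gives uniform continuity.
\end{proof}

Theorem~\ref{thm:split} is the case $\mathcal I=\R$ of part (i).

\subsection{Consequences of a dichotomy}

The next estimate is an analogue of the noncriticality property for ODEs \cite{Cop}. It does not require (H$\omega$). For $a=-\infty$ we read $(U_a^*)$ as $\cB^*=\{0\}$.

\begin{lemma}\label{lem:noncrit}
Assume (HM) and suppose that \eqref{eq:mfde} has an $\omega$-dichotomy on $[a,\infty)$, where $a=-\infty$ is allowed. Then $(U_a^*)$ holds. Moreover, there are $\ell,C>0$ and $a_1\ge a$, with $a_1=-\infty$ if $a=-\infty$, so that
\begin{equation}\label{eq:noncrit}
|x(t)|\le\tfrac12\nrm x+C\nrm{\Lambda x}_{L^\infty(t-\ell,t+\ell)}
\qquad\text{for all }x\in W^{1,\infty}\text{ and }t\ge a_1+\ell .
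\end{equation}
\end{lemma}

\begin{proof}
\emph{Splitting functions.} Given $y\in C_b$ and $\tau\ge a$, write $y_\tau=q^0_\tau+r^0_\tau$ with $q^0\in\cQ(\tau)$ and $r^0\in\cR(\tau)$. Put
\[
z=y-q^0-r^0,\qquad q=q^0+z^-,\qquad r=r^0+z^+ .
\]
By \eqref{eq:window} we have $y=q+r$, where $q\in\cQ(\tau)$ and $r$ is a solution on $[a,\tau]$. Lemma~\ref{lem:adj}(ii) now gives $(U_a^*)$.

By (D1) and (D3), we have $|q|\le C\nrm y$ on $[\tau+\rmin,\infty)$ and $|r|\le C\nrm y$ on $[a,\tau]$. Since $y=q+r$, both bounds hold on $[a,\infty)$. If $a=-\infty$ or $\rmin=-\infty$ they hold on $\R$, and we put $a_1=a$. Otherwise we put $a_1=a-\rmin$ and redefine $r=r(a)$ and $q=y-r$ on $(-\infty,a]$. This does not affect the equation on $[a_1,\infty)$.

In all cases, for each $\tau\ge a_1$ we can \emph{split $y$ at $\tau$} as $y=q+r$. Here $q\in\cQ(\tau)$, the function $r$ is a solution on $[a_1,\tau]$, and
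\begin{equation}\label{eq:qr}
\nrm q+\nrm r\le C\nrm y,\qquad |r(t)|\le C\omega(\alpha(\tau-t))\nrm y\quad\text{for }a_1\le t\le\tau .
\end{equation}

\emph{Compactly supported forcing.} Fix $\delta>0$ with $\delta\nrm L\le\frac12$. Let $f\in L^\infty$ be supported in $J=[\sigma,\sigma+\delta]$, where $\sigma\ge a_1$. The contraction principle gives $y\in C_b$ with
\[
y(t)=\int_{J\cap(-\infty,t]}(Ly+f)\,ds,\qquad\nrm y\le2\delta\nrm f .
\]
Split $y=q+r$ at $\sigma$, and then split $r=q'+r'$ at $\sigma+\delta$. The function $q'=y-q-r'$ satisfies $\dot q'=Lq'+f$ on $J$. It solves the homogeneous equation on $[a_1,\sigma]$, where we use $q'=r-r'$, and on $[\sigma+\delta,\infty)$. Moreover, $\nrm{q'}\le C\nrm f$.

We now sum over subintervals. For every $f$ supported in an interval of length $2\ell$ inside $[a_1,\infty)$, this gives a solution of $\dot y=Ly+f$ on $[a_1,\infty)$ with $\nrm y\le C_\ell\nrm f$.

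\emph{The estimate.} Apply this to $f=\one_{[t-\ell,t+\ell]}\Lambda x$. Then $x-y$ solves \eqref{eq:mfde} on $[t-\ell,t+\ell]$. Split $x-y=q+r$ at $t+\ell$. Since $q=x-y-r$ is also a solution on $[t-\ell,t+\ell]$, we have $q\in\cQ(t-\ell)$. By (D3) and \eqref{eq:qr},
\[
|x(t)-y(t)|\le|q(t)|+|r(t)|\le C\omega(\alpha\ell)\nrm{x-y},
\]
with $C$ independent of $\ell$. Choosing $\ell$ so that $C\omega(\alpha\ell)\le\frac12$ yields \eqref{eq:noncrit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Sufficiency follows from Proposition~\ref{prop:split}(ii). Conversely, suppose that there is an $\omega$-dichotomy on $\R$. Lemma~\ref{lem:noncrit} gives $\cB^*=\{0\}$ and $\nrm x\le2C\nrm{\Lambda x}$. Since $\dot x=\Lambda x+Lx$, the operator $\Lambda$ is injective and has closed range. By Lemma~\ref{lem:T}, both $\Lambda$ and $T$ are invertible.

If $g\in C_b$ vanishes on $[\tau,\infty)$, then $x=T^{-1}g$ lies in $\cQ(\tau)$. If $g$ vanishes on $(-\infty,\tau]$, then $x$ lies in $\cP(\tau)$. In both cases $Nx=\dot x+x$ on the half-line in question. Hence \eqref{eq:decay} shows that $T^{-1}$ and $NT^{-1}$ are $\omega$-local. Applying Proposition~\ref{prop:decay} to $S=T^{-1}$, we see that $T$ is $\omega$-local. The same then holds for $N=(NT^{-1})T$, and (L1) gives (H$\omega$).
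\end{proof}

\section{Dichotomies on half-lines}\label{sec:half}

In this section we prove Theorems~\ref{thm:half} and~\ref{thm:palmer} and Corollary~\ref{cor:rough}. We assume (HM) and (H$\omega$) throughout.

\subsection{Strategy}

Fix $a\in\R$. An operator $\Lambda'=\frac d{dt}-L'$ is called an \emph{extension} of $\Lambda$ from $[a,\infty)$ if it has the following properties.
\begin{itemize}
\item Its measures satisfy (H$\omega$) and (HM), except possibly for the support condition.
\item They coincide with $\mu(t,\cdot)$ for $t\ge a$.
\item For $t<a$, the value $(L'x)(t)$ depends only on the restriction of $x$ to $(-\infty,a+\rmax]$.
\end{itemize}
Every extension satisfies \eqref{eq:window} for $\tau\ge a$ and has the same spaces $\cQ(\tau)$ as $\Lambda$ for $\tau\ge a$. The conditions $(U_a)$ and $(U_a^*)$ are also the same for all extensions, because the functions that they exclude see only the equation on $[a,\infty)$.

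By Proposition~\ref{prop:split}(ii), \emph{an invertible extension yields an $\omega$-dichotomy on $[a,\infty)$}. Indeed, we may take $\cR(\tau)$ to be the space $\cP(\tau)$ of the extension. Our starting point is the simplest extension,
\[
\Lambda_a=\frac d{dt}+1-\one_{[a,\infty)}N .
\]

\begin{proposition}\label{prop:ext}
Suppose that
\begin{equation}\label{eq:star}
\Lambda_a\text{ is Fredholm and the conditions }(U_a)\text{ and }(U_a^*)\text{ hold}.
\end{equation}
Then $\Lambda$ has an invertible extension from $[a,\infty)$. This extension satisfies (HC) if $\Lambda$ does.
\end{proposition}

\subsection{Construction of the extension}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We first remove the index $n$ of $\Lambda_a$. Pick $e\in C_c^\infty((0,1);\C^M)$ with $(e,e)=1$. Put $e_k(t)=e(t-a+k)$ for $k\ge1$ and $e_k=0$ for $k\le0$. The non-zero functions $e_k$ have disjoint supports in $(-\infty,a)$. Define an operator on $L^\infty$ by
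\[
Vf=f+\sum_{k\ge1}(e_k,f)(e_{k+n}-e_k).
\]
The space $L^\infty$ is the direct sum of $\{\sum_{k\ge1}c_ke_k:c\in\ell^\infty\}$ and the common kernel of the functionals $(e_k,\cdot)$. The operator $V$ shifts the first summand by $n$ places and is the identity on the second. It is therefore Fredholm with index $-n$, and $\Lambda'=V\Lambda_a$ has index zero. An integration by parts gives
\[
\Lambda'x=\Lambda_ax+\sum_{k\ge1}(e_k-\dot e_k,x)(e_{k+n}-e_k).
\]
The new term has a smooth kernel of finite range and involves only times before $a$. So $\Lambda'$ is again an extension.

By Lemma~\ref{lem:T}(iii), the spaces $\cB$ and $\cB^*$ for $\Lambda'$ have the same dimension $m$. Choose bases $b_1,\dots,b_m$ and $d_1,\dots,d_m$. By $(U_a)$ the $b_j$ are linearly independent on $(-\infty,a+\rmax)$. By $(U_a^*)$ the $d_j$ are linearly independent on $(-\infty,a)$. Hence there are smooth functions $k_i$ and $g_i$, compactly supported in these respective intervals, with $(k_i,b_j)=(d_j,g_i)=\delta_{ij}$. The operator
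\[
\tilde\Lambda x=\Lambda'x+\sum_{i=1}^m(k_i,x)\,g_i
\]
is an extension of index zero.

Suppose that $\tilde\Lambda x=0$. Pairing with $d_j$ gives $(k_j,x)=0$ for all $j$. Thus $\Lambda'x=0$, and then $x=0$ because $(k_i,b_j)=\delta_{ij}$. So $\tilde\Lambda$ is invertible.

Finally, the added kernels are Lipschitz in $t$ with respect to total variation, and the jump at $t=a$ contributes $O(|h|)$ to the integral in (HC).
\end{proof}

\subsection{The characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We show that (a) and (b) are each equivalent to \eqref{eq:star}. If \eqref{eq:star} holds, then Proposition~\ref{prop:ext} gives (a) and the statement on continuity. It also gives (b), with $x=\tilde\Lambda^{-1}f$.

\emph{Statement (a) implies \eqref{eq:star}.} If $b\in\cB$ vanishes on $(-\infty,a+\rmax]$, then $b_a=0$, and so $b=0$ by (D3). This is $(U_a)$. Lemma~\ref{lem:noncrit} gives $(U_a^*)$ and shows that \eqref{eq:noncrit} holds for $\Lambda_a$. For $t\le a$ we have $x(t)=(G\Lambda_ax)(t)$, so $|x(t)|\le\nrm{\Lambda_ax}$. Together these bounds give
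\[
\nrm x_{W^{1,\infty}}\le C\Big(\nrm{\Lambda_ax}+\sup_{a\le t\le a_1+\ell}|x(t)|\Big).
\]
By (F3) and the Arzel\`a--Ascoli theorem, $\Lambda_a$ is semi-Fredholm. By Proposition~\ref{prop:semi} it is Fredholm.

\emph{Statement (b) implies \eqref{eq:star}.} Suppose that $d\in\cB^*$ vanishes on $(-\infty,a)$. Lemma~\ref{lem:adj}(i) gives $(d,f)=0$ for all $f\in L^\infty$, so $d=0$. This is $(U_a^*)$.

Now write $T_a=I-G\one_{[a,\infty)}N$ and $F=G\one_{[a,\infty)}NE_a$. The image under $F$ of the unit ball of $C_b$ consists of uniformly Lipschitz functions that vanish on $(-\infty,a]$. By (L2) they tend to zero uniformly as $t\to\infty$. Hence $F$ is compact.

Given $g\in C_b$, choose $x\in C_b$ with $\dot x=Lx+Ng$ on $[a,\infty)$. Put $y=x+g$ and $w=T_ay-g$. On $(a,\infty)$ we have
\[
\dot w+w=\dot x+x-Ny=0 ,
\]
so $w=E_aw$. It follows that $w=T_aw+Fw$, and therefore $g=T_a(y-w)-Fw$. Thus the map $(y,w)\mapsto T_ay-Fw$ from $C_b\times C_b$ to $C_b$ is surjective. By (F2), the range of $T_a$ is closed and has finite codimension. Lemma~\ref{lem:T} and Proposition~\ref{prop:semi} show that $\Lambda_a$ is Fredholm.

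\emph{The Fredholm case.} Clearly \eqref{eq:star} implies (c). Conversely, suppose that $\Lambda$ is Fredholm and that (c) holds. Then $\cB^*$ is finite dimensional and restriction to $(-\infty,a)$ is injective on it. We can therefore change any $f\in L^\infty$ on $(-\infty,a)$ so that $(d,f)=0$ for all $d\in\cB^*$. The modified function lies in $\Range\Lambda$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:palmer}]
Statements (a) and (b) are equivalent by Proposition~\ref{prop:semi}. Assume (b). The elements of $\cB$ that vanish on $(-\infty,s)$ form finite dimensional spaces that decrease with $s$ and have trivial intersection. These spaces are therefore trivial for large $s$, and the same is true for $\cB^*$. So $(U_a)$ and $(U_a^*)$ hold for all large $a$. Theorem~\ref{thm:half} and time reversal now give (c) for all large $a$.

If (c) holds, then Lemma~\ref{lem:noncrit} and time reversal give an estimate of the form \eqref{eq:noncrit} for all $t$ outside a compact interval $J$. Hence $\nrm x_{W^{1,\infty}}\le C(\nrm{\Lambda x}+\sup_J|x|)$, and (a) follows from (F3).
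\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rough}]
For (i), let $\tilde\Lambda$ be an invertible extension of $\Lambda$, and let $\Lambda'$ be the operator for $\mu'$. Then $\tilde\Lambda+\one_{[a,\infty)}(\Lambda'-\Lambda)$ is an extension of $\Lambda'$. It is invertible if the perturbation is small.

For (ii), let $\Lambda_+$ be the operator for $\mu_+$. The corresponding operator $T$ is the identity minus a convolution with an integrable kernel, and its symbol is $(1+iy)^{-1}\big(iy-\int e^{iy\theta}\mu_+(d\theta)\big)$. By Wiener's lemma $\Lambda_+$ is invertible. For large $a$, the operator $\Lambda_++\one_{[a,\infty)}(\Lambda-\Lambda_+)$ is therefore an invertible extension of $\Lambda$. The same argument applies at $-\infty$, and Theorem~\ref{thm:palmer} completes the proof.
\end{proof}

\section{Degeneracies}\label{sec:deg}

It remains to decide when the conditions $(U_a)$ and $(U_a^*)$ can fail. We first prove Theorem~\ref{thm:uc} and then construct the example in Theorem~\ref{thm:counter}.

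\subsection{Unique continuation}

If a solution vanishes on a left half-line, then so does its nonlocal term. We show that this forces the nonlocal term to be causal near the edge of the support, after which Gronwall's inequality applies. Case (b) below rests on a Titchmarsh-type argument of the kind developed by Ostrovskii \cite{Ost}.

\begin{lemma}\label{lem:uc}
Let $x\in C_b$ solve \eqref{eq:rd} on $\R$, with bounded $A$ and finite measures $m_k$. Suppose that for each $k$ one of the following holds.
\begin{itemize}
\item[(a)] The measure $m_k$ is carried by a lattice $h_k\Z$, and $x\in W^{1,1}$.
\item[(b)] We have $\int e^{\lambda\theta}|m_k|(d\theta)<\infty$ for all $\lambda>0$.
\end{itemize}
If $x$ vanishes on a left half-line, then $x=0$.
\end{lemma}

\begin{proof}
Suppose that $x\neq0$, and translate so that $\inf\supp x=0$. We claim that for each $k$ there is $\delta>0$ with
\begin{equation}\label{eq:gron}
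|\dot x_k(t)|\le C\sup_{0\le s\le t}|x(s)|\qquad\text{for almost every }t\in[0,\delta].
\end{equation}
Gronwall's inequality then shows that $x$ vanishes near $0$, which is a contradiction.

The claim is trivial if $x_k$ vanishes near $0$. So let $u=x_k$ have $\inf\supp u=0$, and write $m=m_k$. The function $F(t)=\int u(t+\theta)\,m(d\theta)$ is continuous, and by \eqref{eq:rd} it vanishes for $t\le0$. It suffices to bound $F$ by the right-hand side of \eqref{eq:gron}.

\emph{Case (a).} Write $h=h_k$ and $c_n=m(\{-nh\})$. For $s\in[0,h]$, put $v^s=(u(s+nh))_{n\in\Z}$. This sequence lies in $\ell^1$ because $u\in W^{1,1}$. We have $(c*v^s)_n=F(s+nh)$, so both $v^s$ and $c*v^s$ vanish for $n<0$. The entry $n=0$ of the identity
\[
(c*v^s)*v^{s'}=v^s*(c*v^{s'})
\]
therefore reads $F(s)u(s')=u(s)F(s')$. Choosing $s'\in[0,h]$ with $u(s')\ne0$ shows that $F$ is a constant multiple of $u$ on $[0,h]$.

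\emph{Case (b).} For $\operatorname{Re}z>0$ the Laplace transforms of $F$ and $u$ satisfy
\[
\hat F(z)=\hat m(z)\hat u(z),\qquad\hat m(z)=\int e^{z\theta}m(d\theta),
\]
and all three functions are analytic there. We work in the half-plane $\operatorname{Re}z>1$, where $\hat F$ and $\hat u$ belong to $H^2\cap H^\infty$, and use the canonical factorization \cite[Ch.~II]{Gar}.

Since $\hat u$ continues analytically across the boundary line, its singular inner factor is $e^{-\sigma(z-1)}$ for some $\sigma\ge0$. By the Paley--Wiener theorem $u$ vanishes on $[0,\sigma]$, so $\sigma=0$. Thus $\hat u=\mathsf{B}\mathsf{O}$, with a Blaschke product $\mathsf B$ and an outer function $\mathsf O$.

Because $\hat m$ is analytic, $\hat F$ vanishes at the zeros of $\mathsf B$ to at least the same order, so $\hat F/\mathsf B\in H^\infty$. Hence $\hat m=(\hat F/\mathsf B)/\mathsf O$ belongs to the Smirnov class. It is bounded on the line $\operatorname{Re}z=1$, so it is bounded on the half-plane.

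It follows that $\hat m(z)/z$ lies in $H^2$. This function is the two-sided Laplace transform of $t\mapsto m([-t,\infty))$, which must then vanish for almost every $t<0$. So $m$ is carried by $(-\infty,0]$, and $|F(t)|\le|m|(\R)\sup_{[0,t]}|u|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
Each $d\in\cB^*$ satisfies
\[
-\dot d_k(t)=\int_\R d_k(t-\theta)\,\overline{m_k}(d\theta)+\big(A(t)^\dagger d(t)\big)_k
\]
in the sense of distributions. Hence $d\in W^{1,1}\subset C_b$. This equation has the form \eqref{eq:rd} with reflected measures, so Lemma~\ref{lem:uc} gives $(U_a^*)$.

Condition $(U_a)$ is void if $\rmax=\infty$. If $\rmax<\infty$, then every $m_k$ satisfies (b), and the lemma applies to $\cB$. Since (HD) is preserved under time reversal, Theorem~\ref{thm:half} gives dichotomies on all half-lines.

Under the standing assumptions of \cite{SH}, the elements of $\cB$ decay exponentially \cite[Prop.~2.1]{SH} and so lie in $W^{1,1}$. The lemma and time reversal then give (HKer).
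\end{proof}

\subsection{A counterexample}

We use a kernel whose advanced part is a quotient of two compactly supported measures. Quotients of short-range symbols also underlie a counterexample to unique continuation for discrete long-range operators due to Liu, Shi and Zhang \cite{LSZ}. The additional difficulty here is that $\cK$ must be nonnegative. This forces the solution to change sign, and the potential must remain smooth at the zero.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We construct $\cK$, $g$ and an exponentially decaying function $d\ne0$ that vanishes on $(-\infty,-4]$ and satisfies
\begin{equation}\label{eq:adjoint}
-\dot d=\cK*d+gd .
\end{equation}
Since $\cK$ is even, \eqref{eq:adjoint} means that $d\in\cB^*$. After a translation $(U_0^*)$ fails, and Lemma~\ref{lem:adj}(ii) gives the last statement of the theorem. Throughout we write $(p\star v)(t)=\int_0^\infty p(\theta)v(t+\theta)\,d\theta$.

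\emph{The ingredients.} Let $p$ be smooth, positive on $(1,4)$, zero elsewhere, and nonincreasing on $[2,4]$. Let $q_0\ge0$ be smooth and supported in $[2,4]$, with $q_0=-\dot p$ on $[3,4]$. Let $q_1\ge0$ be smooth, non-zero and supported in $[2,3]$.

Let $v$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with
\[
\dot v>0\ \text{ on }(0,1),\qquad\dot v\le0\ \text{ on }[1,\infty),\qquad\dot v\ge v\ \text{ on }[0,\tfrac14].
\]
For now we fix $v$ only on $(-\infty,\frac32]$. The positive constants $c$ and $C$ below depend only on these choices.

For $\lambda\ge0$, and for $\varepsilon>0$ with $\varepsilon\int e^{\eta\theta}p(\theta)\,d\theta\le\frac12$, define
\begin{gather*}
d=v-\varepsilon p\star v,\qquad q=\varepsilon q_0+\lambda q_1,\\
\cK_+=q+\varepsilon\,q*p+\varepsilon^2q*p*p+\dots,\qquad\cK(\theta)=\cK_+(|\theta|).
\end{gather*}
The function $\cK_+$ is smooth, nonnegative and supported in $[2,\infty)$, and it has the required exponential moment. The series telescopes to $\cK_+\star d=q\star v$, so
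\begin{equation}\label{eq:Kd}
(\cK*d)(t)=(q\star v)(t)+\int_2^\infty\cK_+(\theta)\,d(t-\theta)\,d\theta .
\end{equation}

\emph{The zeros of $d$.} The function $d$ vanishes on $(-\infty,-4]$ and is negative on $(-4,0]$. Since $p\star v$ is nonincreasing on $[0,\infty)$, we have $\dot d\ge\dot v>0$ on $(0,1)$. On $[1,\infty)$ we have $d\ge v/2>0$. So $d$ has exactly one zero $t_0$ in $(-4,\infty)$. It is simple and lies in $(0,1)$.

From $v(t_0)=\varepsilon(p\star v)(t_0)\le C\varepsilon$ we see that $t_0\le\frac14$ for small $\varepsilon$. In that case $(p\star v)(t_0)\ge v(\frac32)\int_1^{5/4}p$, and therefore
\[
\dot d(t_0)\ge\dot v(t_0)\ge v(t_0)\ge c\varepsilon .
\]
We also have $-C\varepsilon\le d\le0$ on $(-\infty,t_0]$. For $s\in[-3,-1]$ we have
\[
d(s)\le-\varepsilon\int_0^1p(r-s)v(r)\,dr\le-c\varepsilon .
\]

\emph{The choice of $\varepsilon$ and $\lambda$.} The quantity $\Psi(\lambda)=\dot d(t_0)+(\cK*d)(t_0)$ is affine in $\lambda$. For $\lambda=0$ we have $\nrm{\cK_+}_{L^1}\le C\varepsilon$, so \eqref{eq:Kd} gives $\Psi(0)\ge c\varepsilon-C\varepsilon^2$. We fix $\varepsilon$ so small that this is positive. By \eqref{eq:Kd} again, the slope of $\Psi$ is at most
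\[
(q_1\star v)(t_0)+\int_2^3q_1(\theta)\,d(t_0-\theta)\,d\theta\le\big(v(2)-c\varepsilon\big)\int q_1 .
\]
We now fix $v$ on $[\frac32,5]$ with $v(2)<c\varepsilon$. The slope is then negative, so $\Psi(\lambda)=0$ for some $\lambda>0$. Both $t_0$ and $\Psi$ depend only on the restriction of $v$ to $(-\infty,5]$, so $\cK$ is now determined.

Finally, we choose $\gamma\in(0,\eta)$ so small that
\begin{equation}\label{eq:gamma}
\int_\R\cK(\theta)(\cosh\gamma\theta-1)\,d\theta<\gamma ,
\end{equation}
and we continue $v$ so that it is a positive multiple of $e^{-\gamma t}$ for large $t$. The same is then true for $d$.

\emph{The potential.} On $(-4,\infty)$ we put $g=-(\dot d+\cK*d)/d$. This function is smooth, because the numerator vanishes at the simple zero $t_0$. For $t\le-3$, formula \eqref{eq:Kd} and an integration by parts give
\[
\dot d+\cK*d=(\varepsilon\dot p+q)\star v=0,
\]
since only $\theta\ge3$ contributes. We may therefore extend $g$ smoothly by zero, and \eqref{eq:adjoint} holds on $\R$. We have $g(-\infty)=0$, and dominated convergence gives $g(+\infty)=\gamma-\int\cK(\theta)\cosh\gamma\theta\,d\theta$.

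It remains to check hyperbolicity. On the imaginary axis the characteristic functions are
\[
\Delta^\pm(iy)=iy-\int\cK(\theta)\cos y\theta\,d\theta-g(\pm\infty),
\]
which can vanish only at $y=0$. There we have $\Delta^-(0)=-\int\cK<0$, and $\Delta^+(0)<0$ by \eqref{eq:gamma}. So \eqref{eq:counter} is asymptotically hyperbolic and satisfies the standing assumptions of \cite{SH}.
\end{proof}

\end{document}
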